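\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\overline{H}}
\newcommand{\CM}{\mathcal{X}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\eu}{\mathrm{eu}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The centre of the restricted rational Cherednik algebra of a wreath product at all smooth parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present the centre of the restricted rational Cherednik algebra of $S_n\wr\Z/\ell\Z$ by generators and relations, for every parameter at which the Calogero--Moser space is smooth. Each block has $2n$ generators and $2n$ relations, read off from an $\ell$-multipartition of $n$. Hird treated one special parameter, using a factorisation of each block into two endomorphism rings of baby Verma modules. We show that this factorisation holds for an associated graded algebra, but fails for the centre itself when $n$ is large.
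\end{abstract}
\maketitle

\section{Introduction}

At $t=0$ the rational Cherednik algebra of a complex reflection group $(W,\mathfrak h)$ is finite over its centre, whose spectrum is the Calogero--Moser space. This space has a finite map $\gamma$ to $\mathfrak h/W\times\mathfrak h^*/W$. When it is smooth, the centre of the restricted rational Cherednik algebra is the ring of functions on the scheme $\gamma^{-1}(0)$, and it determines the restricted algebra up to Morita equivalence. We compute this ring for $W=S_n\wr\Z/\ell\Z$. After rescaling, a parameter is a vector $s\in\C^\ell$, and the Calogero--Moser space $\CM_s$ is smooth exactly when
\begin{equation}\label{smooth}
s_r-s_{r'}\notin\{0,\pm1,\dots,\pm(n-1)\}\quad\text{for all }r\neq r'.
\end{equation}

The closest earlier work is that of Hird \cite{Hi}, which concerns the parameter where the $s_r$ are spaced at intervals of $1/\ell$. Using the Wronski map \cite{MTV,Be2} and a theorem of Bonnaf\'e and Maksimau \cite{BM}, Hird presents the endomorphism rings $A(\lambda)^\pm$ of the baby Verma modules and their opposites. The main theorem there, \cite[Theorem 9.2]{Hi}, then describes the centre as $\bigoplus_\lambda A(\lambda)^-\otimes A(\lambda)^+$, by appeal to \cite[Theorem 8.14]{BT}.

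Our main result removes the restriction on the parameter and does not use this factorisation. To an $\ell$-multipartition $\lambda$, with set of cells $D_\lambda$, we attach in Section~\ref{sec:comb} three explicit $n\times n$ matrices $\ba,\bb,C$. Their entries are power series in variables $a_p,b_p$, for $p\in D_\lambda$, whose degrees are plus and minus the hook length $h_p$.

\begin{thm}[Theorem~\ref{main}]
Whenever $\CM_s$ is smooth, there is an isomorphism of graded algebras
\[
Z\big(\rH_s(S_n\wr\Z/\ell\Z)\big)\cong\bigoplus_\lambda A_s(\lambda),\qquad
A_s(\lambda)=\frac{\C[[a_p,b_p:p\in D_\lambda]]}{(E_1,\dots,E_n,F_1,\dots,F_n)},
\]
where $E_k$ and $F_k$ are the coefficients of $t^k$ in $\det(1-t\ba C)$ and $\det(1-tC^{-1}\bb)$.
\end{thm}

The series can be truncated at an explicit order. The same presentation holds at singular $s$ for the blocks that we call separated. We make no claim about the remaining blocks at singular parameters.

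Section~\ref{sec:blocks} recalls how $\CM_s$ is realised as a quiver variety, and Section~\ref{sec:chart} shows that the $a_p,b_p$ are formal coordinates at the fixed point labelled by $\lambda$. In Section~\ref{sec:verma} we set the $b_p$ to zero. This extends \cite[Theorems 1.2 and 1.4]{Hi} to all smooth parameters.

\begin{thm}[Theorem~\ref{verma}]
Assume \eqref{smooth}. Then $A_s(\lambda)^+\cong\C[f_p:p\in D_\lambda]/(r_1,\dots,r_n)$, where $r_k$ is the explicit sum \eqref{rk} over rook placements in $D_\lambda$. The algebra $A_s(\lambda)^-$ is $A_s(\lambda)^+$ with its grading reversed, and $A_s(\lambda)$ has a filtration with $\gr A_s(\lambda)\cong A_s(\lambda)^-\otimes A_s(\lambda)^+$.
\end{thm}

In Section~\ref{sec:nonsplit} we prove that one cannot omit $\gr$.

\begin{thm}[Theorem~\ref{nonsplit}]
There is an $n_0$ such that, for all $n\geq n_0$, all $\ell\geq1$ and all $s$ satisfying \eqref{smooth}, the centre of $\rH_s(S_n\wr\Z/\ell\Z)$ is not isomorphic to $\bigoplus_\lambda A_s(\lambda)^-\otimes A_s(\lambda)^+$, even as an ungraded algebra.
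\end{thm}

Thus the factorisation of \cite[Theorem 8.14]{BT}, read as an isomorphism of algebras as in \cite{Hi}, fails for large $n$, and so do \cite[Theorems 9.1 and 9.2]{Hi}. In particular our presentation is new even for the symmetric group. Hird's presentations of $A(\lambda)^+$ are not affected.

Several ideas in the construction come from elsewhere. Building fixed points from principal hooks goes back to Wilson \cite{Wi}. Prze\'zdziecki \cite{Pr} treated the fixed points for wreath products and labelled them using Dunkl--Opdam elements. The matrix $\ba C$ is a block version of the Lax matrix of Ruijsenaars \cite{Ru}. Its shape was suggested by the factorisation property of bow varieties \cite{NT} and by the coordinates on minuscule slices in \cite{FP,KP}. The proofs do not depend on the papers cited in this paragraph.

\section{Matrices attached to a multipartition}\label{sec:comb}

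This section constructs the relations. Fix $s\in\C^\ell$ and an $\ell$-multipartition $\lambda=(\lambda^1,\dots,\lambda^\ell)$ of $n$. For the cell $p$ in row $i$ and column $j$ of $\lambda^r$, put
\[
u_p=s_r+j-i,\qquad \xi_p=s_r+\lambda^r_i-i+1,\qquad \eta_p=s_r+j-(\lambda^r)^T_j .
\]
We call $u_p$ the \emph{content} of $p$. The hook length is $h_p=\xi_p-\eta_p$.

\begin{defn}
The multipartition $\lambda$ is \emph{separated} if, for $r\neq r'$, no content of $\lambda^r$ equals $s_{r'}$ or differs from a content of $\lambda^{r'}$ by $0$ or $\pm1$.
\end{defn}

\begin{lem}\label{sep}
If \eqref{smooth} holds then every $\ell$-multipartition of $n$ is separated. For any $s$, a separated $\lambda$ is the only $\ell$-multipartition with its multiset of contents.
\end{lem}
\begin{proof}
A cell of $\lambda^r$ has $|j-i|\leq|\lambda^r|-1$, which gives the first claim.

The contents of a non-empty $\lambda^r$ form a string $I_r=\{u,u+1,\dots,u+m\}$ through $s_r$. If $\lambda$ is separated, the $I_r$ are the maximal strings in their union, and $s_{r'}\in I_r$ only for $r'=r$. So if $\nu$ has the same contents as $\lambda$, the contents of $\nu^r$ lie in $I_r$. Hence $\nu^r$ and $\lambda^r$ have equally many cells on each diagonal, and are equal.
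\end{proof}

\textbf{From now on $\lambda$ is separated.} Let $S=\C[[a_p,b_p:p\in D_\lambda]]$, with $\deg a_p=h_p$ and $\deg b_p=-h_p$. A series is homogeneous if all its monomials have the same degree. The \emph{origin} is the point where all variables vanish. Let $M$ be the free $S$-module with basis $D_\lambda$, and decompose it by content as $M=\bigoplus_uM_u$. Each $M_u$ is spanned by one diagonal of one component.

We first work in a non-empty component $\mu=\lambda^r$. We write $a_{ij},b_{ij}$ for its variables, and use the subscript $k$ for the content $s_r+k$. The boundary of $\mu$ is a lattice path from $(0,\mu_1)$ to $(\mu^T_1,0)$. Let $(i_k,j_k)$ be its vertex with $j_k-i_k=k$, so that $\mu$ contains a rectangle with $i_k$ rows and $j_k$ columns. Let $\alpha_k$ be the $j_k\times i_k$ matrix with $(j,i)$ entry $a_{ij}$, and $\beta_k$ the $i_k\times j_k$ matrix with $(i,j)$ entry $b_{ij}$.

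The cells on diagonal $k$ are indexed by their rows $1,\dots,i_k$ if $k\geq0$, and by their columns $1,\dots,j_k$ if $k\leq0$. We may therefore define endomorphisms of $M_k$ by
\[
N_k=\begin{cases}\beta_k\alpha_k&k>0,\\ \alpha_k\beta_k&k\leq0,\end{cases}
\qquad\qquad
N'_k=\begin{cases}\beta_k\alpha_k&k\geq0,\\ \alpha_k\beta_k&k<0.\end{cases}
\]
Let $\Sigma_k:M_k\to M_{k-1}$ move each cell one step left if $k>0$, and one step down if $k\leq0$. A cell that leaves $\mu$ is sent to zero.

On passing from $k$ to $k-1$, the rectangle either gains a row $i$, and then $k=\mu_i-i+1$, or loses a column $j$, and then $k=j-\mu^T_j$. Define a column vector $v_{k-1}\in M_{k-1}$ and a row vector $w_k\in M_k^*$ by the following table, in which $\mathbf e_i$ is a standard basis vector.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{cl|c|c}
&&v_{k-1}&w_k\\ \hline
\text{(i)}&k>0,\text{ row }i&\mathbf e_i&\big(\sum_{m\leq\mu_i}b_{im}a_{i'm}\big)_{i'<i}\\
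\text{(ii)}&k>0,\text{ column }j&-(b_{ij})_{i\leq\mu^T_j}&(a_{ij})_{i\leq\mu^T_j}\\
\text{(iii)}&k\leq0,\text{ row }i&(a_{ij})_{j\leq\mu_i}&(b_{ij})_{j\leq\mu_i}\\
\text{(iv)}&k\leq0,\text{ column }j&-\big(\sum_{m\leq\mu^T_j}a_{mj'}b_{mj}\big)_{j'<j}&\mathbf e_j^T
\end{array}
\]

Taking all components together gives $v\in M$, $w\in M^*$, and endomorphisms $\Sigma$, $T=\bigoplus_u(u+N_u)$ and $T'=\bigoplus_u(u+N'_u)$ of $M$.

\begin{defn}\label{matrices}
The matrix $C$ has blocks $C_{u'u}:M_u\to M_{u'}$ given by $C_{u-1,u}=\Sigma_u$ and
\begin{equation}\label{C}
C_{u'u}=\sum_{m,m'\geq0}(-1)^{m'}\binom{m+m'}{m}\frac{(N'_{u'})^{m'}\,v_{u'}w_u\,N_u^{m}}{(u'-u+1)^{m+m'+1}}\qquad(u'\neq u-1).
\end{equation}
The matrices $\ba$ and $\bb$ are block diagonal. On the main diagonal of $\lambda^r$ their blocks are
\[
\alpha_0\qquad\text{and}\qquad\beta_0\prod_{r'\neq r}(s_r-s_{r'}+\alpha_0\beta_0).
\]
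On every other $M_u$ their blocks are $1$ and $\prod_{r=1}^\ell(u-s_r+N_u)$.
\end{defn}

A \emph{hand} is the last cell of a row that meets a main diagonal. A \emph{foot} is the last cell of a column that meets a main diagonal.

\begin{lem}\label{sylvester}
We have $T'C-C(T-1)=vw$, and $C$ is invertible over $S$.
\end{lem}
\begin{proof}
The $(u',u)$ block of the identity reads
\[
(u'-u+1)C_{u'u}+N'_{u'}C_{u'u}-C_{u'u}N_u=v_{u'}w_u .
\]
If $u'\neq u-1$, then \eqref{C} is the geometric series that solves this equation. If $u'=u-1$, both diagonals lie in one component, and we need $N'_{k-1}\Sigma_k-\Sigma_kN_k=v_{k-1}w_k$.

In cases (ii) and (iii), $\Sigma_k$ is an identity matrix, and $N'_{k-1}-N_k$ is the term coming from the column lost or the row gained. In case (i), $\Sigma_k$ is the standard inclusion and $N_k$ is the upper left corner of $N'_{k-1}$, so only row $i$ of the difference survives. In case (iv), $\Sigma_k$ is the standard projection and $N'_{k-1}$ is the upper left corner of $N_k$, so only column $j$ survives. In each case the result is the product in the table.

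At the origin the $N_u,N'_u$ vanish, $v$ is the sum of the hands, and $w$ is the sum of the duals of the feet. The map $\Sigma$ kills the feet and sends the other cells bijectively to the cells that are not hands. So $C(0)$ is the direct sum of this bijection and the Cauchy matrix $\big(1/(u_p-u_q+1)\big)$, with $p$ a hand and $q$ a foot. Hands have distinct contents, as do feet, so this matrix is invertible.
\end{proof}

We can now define $E_k,F_k\in S$ by
\begin{equation}\label{EF}
\det(1-t\ba C)=1+\sum_{k=1}^nE_kt^k,\qquad\det(1-tC^{-1}\bb)=1+\sum_{k=1}^nF_kt^k,
\end{equation}
and put $A_s(\lambda)=S/(E_1,\dots,E_n,F_1,\dots,F_n)$.

\section{The blocks and the Calogero--Moser space}\label{sec:blocks}

Here we fix conventions and collect the known results that we need. Let $\zeta$ be a primitive $\ell$th root of unity. The group $W=S_n\wr\Z/\ell\Z$ is generated by the transpositions $\sigma_{ij}$ and by elements $\gamma_i$ that multiply $x_i$ by $\zeta$ and $y_i$ by $\zeta^{-1}$. Let $e_{i,r}\in\C\langle\gamma_i\rangle$ be the idempotent on which $\gamma_i=\zeta^r$, with $r$ read modulo $\ell$. The algebra $H_s$ is generated by $W$, commuting elements $x_1,\dots,x_n$ and commuting elements $y_1,\dots,y_n$, with
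\begin{align*}
[y_i,x_i]&=\frac1\ell\sum_{j\neq i}\sum_{k=0}^{\ell-1}\sigma_{ij}\gamma_i^k\gamma_j^{-k}+\sum_{r=1}^\ell(s_r-s_{r+1})e_{i,r},\\
[y_i,x_j]&=-\frac1\ell\sum_{k=0}^{\ell-1}\zeta^{-k}\sigma_{ij}\gamma_i^k\gamma_j^{-k}\qquad(i\neq j).
\end{align*}
Up to rescaling, this covers every parameter that is non-zero on the $\sigma_{ij}$. Let $Z_s$ be the centre and $\CM_s=\operatorname{Spec}Z_s$. The restricted algebra $\rH_s$ is the quotient of $H_s$ by the elementary symmetric polynomials in the $x_i^\ell$ and in the $y_i^\ell$. We set $\deg x_i=1/\ell=-\deg y_i$, so that $Z_s$ is $\Z$-graded.

The following facts are in \cite{EG} and \cite{Go1}.
\begin{enumerate}
\item $Z_s$ is a normal domain of dimension $2n$. It is isomorphic to $eH_se$, where $e$ is the trivial idempotent of $W$.
\item $H_s$ is Azumaya exactly over the smooth locus of $\CM_s$. There its simple modules afford the regular representation of $W$.
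\item The baby Verma modules $\Delta(\nu)$, induced from $\nu\in\operatorname{Irr}W$ with the $y_i$ acting by zero, have simple heads. These heads are all the simple $\rH_s$-modules.
\item Each $\Delta(\nu)$ is supported at one point $\mathbf x_\nu\in\gamma^{-1}(0)$. The blocks of $\rH_s$ correspond to the points of $\gamma^{-1}(0)$. The block at a smooth point is a matrix algebra over the local ring of the scheme $\gamma^{-1}(0)$.
\end{enumerate}
We label $\operatorname{Irr}W$ by multipartitions so that the component $\nu^r$ carries the character $\gamma_i\mapsto\zeta^r$. The Dunkl--Opdam elements
\[
z_i=x_iy_i+\sum_rs_re_{i,r}+\frac1\ell\sum_{j<i}\sum_k\sigma_{ij}\gamma_i^k\gamma_j^{-k}
\]
commute. By \cite[Theorem 3.4 and Section 5]{Ma}, the coefficients of $\prod_i(t-z_i)$ are central, and this polynomial acts on $\Delta(\nu)$ by $\prod_{p\in D_\nu}(t-u_p)$. Moreover $\mathbf x_\nu=\mathbf x_{\nu'}$ if and only if $\nu$ and $\nu'$ have the same multiset of contents.

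This explains the known criterion \eqref{smooth}; see \cite[Section 4]{Go2}. If $s_r-s_{r'}=m$ with $0\leq m<n$, then $(n-m,1^m)$ in component $r$ and $(n)$ in component $r'$ have the same contents, so $\CM_s$ is singular. For $n\geq2$, a parameter vanishing on the $\sigma_{ij}$ also gives a singular space, so our normalisation loses no smooth parameter.

Let $L$ be a simple module over a smooth point, and let $V\subset L$ be the space of invariants of the stabiliser of $x_1$. Put $V_r=e_{1,r}V$, a space of dimension $n$, with $V_0=V_\ell$. Then $x_1$ and $y_1$ give maps $X_r:V_{r-1}\to V_r$ and $Y_r:V_r\to V_{r-1}$. On $V$, the double sum in $[y_1,x_1]$ acts as $ne-e_{1,\ell}$. Write the rank one operator $ne$ on $V_\ell$ as $\mathsf{vw}$, with $\mathsf v\in V_\ell$ and $\mathsf w\in V_\ell^*$. We obtain
\begin{equation}\label{quiver}
Y_{r+1}X_{r+1}+s_{r+1}=X_rY_r+s_r\quad(1\leq r<\ell),\qquad Y_1X_1+s_1=X_\ell Y_\ell+s_\ell-1+\mathsf{vw}.
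\end{equation}
Let $\mathcal M_s$ be the quotient of the scheme of solutions of \eqref{quiver} by $GL_n^\ell$. A solution is \emph{simple} if no proper family of subspaces $U_r\subset V_r$ stable under all $X_r,Y_r$ contains $\mathsf v$, and no non-zero stable family is killed by $\mathsf w$. A simple solution has a free closed orbit. Near it, $\mathcal M_s$ is smooth and the quotient map is a principal bundle.

The next isomorphism is due to Etingof and Ginzburg \cite[Theorem 11.16]{EG}; see also \cite[Section 3]{Go2}. We recall the argument, since we need it without any genericity assumption.

\begin{prop}\label{EGiso}
Suppose that \eqref{quiver} has a simple solution. Then the construction above gives a $\C^\times$-equivariant isomorphism $\CM_s\cong\mathcal M_s$. Under it, the characteristic polynomials of $X_\ell\cdots X_1$, of $Y_1\cdots Y_\ell$ and of $X_\ell Y_\ell+s_\ell$ are $\prod_i(t-x_i^\ell)$, $\prod_i(t-y_i^\ell)$ and $\prod_i(t-z_i)$.
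\end{prop}
\begin{proof}
The construction is an equivariant morphism on the smooth locus, and it extends to $\CM_s$ by normality. For $k\equiv m\bmod\ell$, it pulls the function $\mathsf wX^kY^m\mathsf v$ back to $n\,ex_1^ky_1^me$. These elements generate $eH_se$, because their symbols $\sum_ix_i^ky_i^m$ generate $\C[\mathfrak h\oplus\mathfrak h^*]^W$. So the morphism is a closed embedding. By \cite[Theorem 1.2]{CB}, the existence of a simple solution implies that $\mathcal M_s$ is reduced and irreducible of dimension $2n$. Hence the embedding is an isomorphism.

It suffices to check the three identities on dense open sets. Where $\prod_i(t-x_i^\ell)$ has distinct non-zero roots, the restriction of $L$ to $\C[x]\rtimes W$ is the space of functions on a free orbit. The eigenvalues of $x_1^\ell$ on $V_\ell$ are then exactly these roots. The same argument applies to $y$.

Finally, $z_1$ acts on $V_\ell$ as $X_\ell Y_\ell+s_\ell$ and is a root of $\prod_i(t-z_i)$. So the third identity holds wherever $X_\ell Y_\ell$ has $n$ distinct eigenvalues. Such points exist: replacing $Y$ by $Y+cX^{\ell-1}$ preserves \eqref{quiver} and adds $cX^\ell$ to $XY$, and we may take $c$ large.
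\end{proof}

\section{Coordinates at a fixed point}\label{sec:chart}

We now turn the matrices of Section~\ref{sec:comb} into a solution of \eqref{quiver} over $S$, and show that it describes the formal neighbourhood of $\mathbf x_\lambda$.

For $0\leq r\leq\ell$, let $T_r$ equal $T$ on the components $\lambda^1,\dots,\lambda^r$ and $T'$ on the others. For $1\leq r\leq\ell$, define block diagonal matrices $P_r$ and $Q_r$ as follows. On the main diagonal of $\lambda^r$ they are $\alpha_0$ and $\beta_0$. On every other diagonal they are $1$ and $T_r-s_r$. Then
\begin{equation}\label{PQ}
Q_rP_r+s_r=T_{r-1},\qquad P_rQ_r+s_r=T_r,\qquad P_\ell\cdots P_1=\ba,\qquad Q_1\cdots Q_\ell=\bb.
\end{equation}

\begin{lem}\label{solution}
The matrices
\[
X_1=P_1C,\quad Y_1=C^{-1}Q_1,\quad X_r=P_r,\quad Y_r=Q_r\quad(r\geq2),\quad\mathsf v=C^{-1}v,\quad\mathsf w=w
\]
solve \eqref{quiver} over $S$. At the origin this solution is simple.
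\end{lem}
\begin{proof}
The first $\ell-1$ equations follow from \eqref{PQ}. The last is $C^{-1}T'C=T-1+C^{-1}vw$, which is Lemma~\ref{sylvester}.

Now work at the origin. Let $U_1,\dots,U_\ell$ be a stable family and put $U_0=CU_\ell$. Then $P_rU_{r-1}\subset U_r$ and $Q_rU_r\subset U_{r-1}$. So $U_r$ is stable under $T_r$, and is therefore graded by content. Since $\lambda$ is separated, $P_r$ and $Q_r$ are non-zero scalars on each diagonal other than the main diagonal of $\lambda^r$. Hence $U_0$ and $U_\ell$ agree away from the main diagonals, and on each diagonal $U_r$ agrees with $U_0$ or with $U_\ell$.

Suppose $\mathsf v\in U_\ell$, that is, $v\in U_0$. Then $U_0$ contains every hand. By the description of $C(0)$ in Lemma~\ref{sylvester}, $U_\ell=C^{-1}U_0$ contains every foot. Applying $C$ repeatedly to the hands shows that $U_0$ contains all cells with $j\geq i$. Applying $C^{-1}$ repeatedly to the feet shows that $U_\ell$ contains all cells with $j\leq i$. So every $U_r$ is the whole space.

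If instead $\mathsf wU_\ell=0$, the same argument applies to the annihilators of the $U_r$ and the transposed matrices, with hands and feet exchanged. It gives $U_r=0$ for all $r$.
\end{proof}

By Proposition~\ref{EGiso}, this solution defines a homomorphism $\Phi:Z_s\to S$, and
\begin{equation}\label{Phi}
\Phi\Big(\prod_i(1-tx_i^\ell)\Big)=\det(1-t\ba C),\qquad\Phi\Big(\prod_i(1-ty_i^\ell)\Big)=\det(1-tC^{-1}\bb).
\end{equation}

\begin{lem}\label{graded}
The map $\Phi$ preserves degrees. In particular $\deg E_k=k$ and $\deg F_k=-k$.
\end{lem}
\begin{proof}
For $0\leq r\leq\ell$ and a cell $p=(i,j)$ of $\lambda^{r'}$, put $\omega^r_p=u_p-\xi_p$ if $j>i$, or if $j=i$ and $r'>r$. Otherwise put $\omega^r_p=u_p-\eta_p$. The definitions give
\begin{gather*}
\deg(T_r)_{pq}=\omega^r_p-\omega^r_q,\qquad\deg(P_r)_{pq}=\omega^r_p-\omega^{r-1}_q,\qquad\deg(Q_r)_{pq}=\omega^{r-1}_p-\omega^r_q,\\
\deg v_p=1+\omega^0_p,\qquad\deg w_q=-\omega^\ell_q,\qquad\deg\Sigma_{pq}=1+\omega^0_p-\omega^\ell_q,
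\end{gather*}
for all non-zero entries. Hence $\deg C_{pq}=1+\omega^0_p-\omega^\ell_q$. Up to a diagonal change of basis, the action of $c\in\C^\times$ on $S$ therefore multiplies $X_1$ by $c$ and $Y_1$ by $c^{-1}$, and fixes the other matrices. This is the action that defines the grading of $Z_s$.
\end{proof}

\begin{thm}\label{chart}
The point $\mathbf x_\lambda$ is smooth, and $\Phi$ induces an isomorphism $\widehat{\mathcal O}_{\CM_s,\mathbf x_\lambda}\cong S$. The centre of the block of $\rH_s$ at $\mathbf x_\lambda$ is isomorphic to $A_s(\lambda)$ as a graded algebra.
\end{thm}
\begin{proof}
The origin maps to a point of $\CM_s$, which is smooth by Lemma~\ref{solution}. By Lemma~\ref{graded} the $E_k$ and $F_k$ have no constant term, so this point is $\mathbf x_\nu$ for some $\nu$. The eigenvalues of $X_\ell Y_\ell+s_\ell=T$ at the origin are the contents of $\lambda$. Proposition~\ref{EGiso} and Lemma~\ref{sep} now give $\nu=\lambda$.

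Both rings are power series rings in $2n$ variables, so it suffices to prove injectivity on tangent spaces. Let $\theta:S\to\C[\varepsilon]/(\varepsilon^2)$ be a tangent vector in the kernel. The quotient map is a principal bundle near our solution. So there are invertible matrices $g_1,\dots,g_\ell$ over $\C[\varepsilon]/(\varepsilon^2)$ that carry the solution at the origin to the solution at $\theta$. With $g_0=\theta(C)g_\ell C(0)^{-1}$, this says
\[
\theta(P_r)=g_rP_r(0)g_{r-1}^{-1},\quad\theta(Q_r)=g_{r-1}Q_r(0)g_r^{-1},\quad\theta(v)=g_0v(0),\quad\theta(w)=w(0)g_\ell^{-1}.
\]
The $N_u$ and $N_u'$ are quadratic, so $\theta(T_r)=T_r(0)$. By \eqref{PQ}, each $g_r$ commutes with $T_r(0)$, and is thus block diagonal. Consequently $\theta$ kills every block of $P_r$, $Q_r$, $v$ or $w$ that vanishes at the origin.

Up to sign, every variable is an entry of such a block. The variables of a Durfee square occur in $\alpha_0$ and $\beta_0$. Those to its right occur in line (ii) of the table, and those below it occur in line (iii). So the tangent vector is zero.

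The last statement follows from \eqref{Phi} and fact (4) of Section~\ref{sec:blocks}.
\end{proof}

\section{Endomorphism rings of baby Verma modules}\label{sec:verma}

In this section we expand $\det(1-t\ba C)$ modulo a suitable ideal. The formula describes $A_s(\lambda)^+$, and it retains enough dependence on the $b_p$ for use in Section~\ref{sec:nonsplit}.

Two distinct cells \emph{attack} each other if they lie in the same row or the same column of one component. A \emph{rook placement} is a set of cells no two of which attack. Let $I\subset S$ be the ideal generated by the products $a_pb_q$ for attacking $p,q$. Put $f_p=-a_p/h_p$ and
\[
g_{pq}=\frac{(\xi_p-\xi_q)(\eta_p-\eta_q)}{(\xi_p-\eta_q)(\eta_p-\xi_q)}.
\]
The denominators are non-zero. Within a component, this is because no step of the boundary is both a row step and a column step. Between components it follows from separation, since $\xi_p-1$ and $\eta_q$ are contents. Define $\tilde g_{pq}$ by the same formula, using $\tilde\xi_p=\xi_p+a_pb_p$ and $\tilde\eta_p=\eta_p+a_pb_p$.

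\begin{prop}\label{rook}
Modulo $I$, with $R$ running over the rook placements,
\[
\det(1-t\ba C)\equiv\sum_R\ \prod_{p\in R}f_pt^{h_p}\prod_{\{p,q\}\subset R}\tilde g_{pq}.
\]
\end{prop}
\begin{proof}
We work modulo $I$. Then $T$ and $T'$ are diagonal, and the sums in lines (i) and (iv) of the table vanish. Hence $C=\Sigma+D_vKD_w$. Here $D_v,D_w$ are the diagonal matrices with the entries of $v,w$, and $K_{pq}=(T'_{pp}-T_{qq}+1)^{-1}$, except that $K_{pq}=0$ if $u_p=u_q-1$. The matrix $\ba\Sigma$ lowers contents, so $\det(1-t\ba\Sigma)=1$ and
\[
\det(1-t\ba C)=\det(1-K\Theta),\qquad\Theta=tD_w(1-t\ba\Sigma)^{-1}\ba D_v.
\]

The entries of $\Theta$ are sums over paths from an entry of $v$ to an entry of $w$. A path is a segment of a route that runs left along a row $i$, crosses to a column $j$ of the Durfee square with weight $a_{ij}$, and runs down that column. If a path starts at an entry $-b_{ij}$ from line (ii), its next variable is $a_{ij'}$ with $j'<j$. If it ends at an entry $b_{ij}$ from line (iii), its previous variable is $a_{i'j}$ with $i'<i$. Such paths contribute zero.

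The remaining paths go from (i) to (ii), from (i) to (iv), or from (iii) to (iv). They correspond bijectively to the cells $p$ to the right of, inside, or below a Durfee square. The path of $p$ has weight $a_pt^{h_p}$. It starts at a cell $p^+$ of content $\xi_p-1$ and ends at a cell $p^-$ of content $\eta_p$. Therefore
\[
\det(1-K\Theta)=\det\big(\delta_{pq}-a_pt^{h_p}K_{p^+q^-}\big)=\sum_{R\subset D_\lambda}\ \prod_{p\in R}(-a_pt^{h_p})\,\det(K_{p^+q^-})_{p,q\in R}.
\]

Each of $N'_{p^+p^+}$ and $N_{p^-p^-}$ is the sum of $a_pb_p$ and some terms $a_qb_q$ with $q$ attacking $p$. The factor $a_p$ kills the latter terms. So in the summand for $R$ we may replace $K_{p^+q^-}$ by $1/(\tilde\xi_p-\tilde\eta_q)$. Cauchy's formula evaluates the determinant as $\prod_ph_p^{-1}\prod_{\{p,q\}}\tilde g_{pq}$. If $p$ and $q$ attack, then $\tilde g_{pq}$ is divisible by $a_pb_p-a_qb_q$, which $a_pa_q$ kills. Only the rook placements remain.
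\end{proof}

Put $A_s(\lambda)^+=A_s(\lambda)/(b_p:p\in D_\lambda)$ and $A_s(\lambda)^-=A_s(\lambda)/(a_p:p\in D_\lambda)$. These are the quotients by all elements of negative, respectively positive, degree. Part (2) below shows that the notation agrees with \cite{Hi}; its proof follows the cyclicity argument of \cite{Be1}. We also give both $a_p$ and $b_p$ the \emph{weight} $h_p$, and filter $A_s(\lambda)$ by the ideals spanned by the monomials of weight at least $m$.

\begin{thm}\label{verma}
Let $\lambda$ be separated.
\begin{enumerate}
\item $A_s(\lambda)^+=\C[f_p:p\in D_\lambda]/(r_1,\dots,r_n)$, where
\begin{equation}\label{rk}
r_k=\sum_R\ \prod_{\{p,q\}\subset R}g_{pq}\prod_{p\in R}f_p,
\end{equation}
and $R$ runs over the rook placements with $\sum_{p\in R}h_p=k$.
\item $A_s(\lambda)^+\cong\End_{\rH_s}\Delta(\lambda)$, and $A_s(\lambda)^-$ is the endomorphism ring of the opposite baby Verma module in the same block.
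\item $A_s(\lambda)^-$ is isomorphic to $A_s(\lambda)^+$ with its grading reversed.
\item $\gr A_s(\lambda)\cong A_s(\lambda)^-\otimes A_s(\lambda)^+$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Set $b=0$ in Proposition~\ref{rook}. The quotient is finite dimensional by Theorem~\ref{chart}, so the $r_k$ form a regular sequence. Hence $\dim A_s(\lambda)^+=n!/\prod_ph_p$, which is the dimension $\dim\lambda$ of the representation labelled by $\lambda$.

(3) The map $(X_r,Y_r,\mathsf v,\mathsf w)\mapsto(Y_r^T,X_r^T,\mathsf w^T,\mathsf v^T)$ preserves \eqref{quiver} and reverses the grading. It exchanges the first two characteristic polynomials in Proposition~\ref{EGiso} and preserves the third. So it preserves the scheme $\gamma^{-1}(0)$, and it fixes $\mathbf x_\lambda$ by Lemma~\ref{sep}. It therefore induces a degree-reversing automorphism of $A_s(\lambda)$.

(2) Multiplication by $e$ is a Morita equivalence from the block to $A_s(\lambda)$. Since $\Delta(\lambda)$ has a simple head, $e\Delta(\lambda)\cong A_s(\lambda)/\mathfrak a$ for some ideal $\mathfrak a$. Thus $\End\Delta(\lambda)\cong A_s(\lambda)/\mathfrak a$. Central elements of negative degree kill the lowest degree part of $\Delta(\lambda)$, which generates the module, so they lie in $\mathfrak a$. As a $W$-module, $\Delta(\lambda)\cong\C W\otimes\lambda$, so $\dim e\Delta(\lambda)=\dim\lambda$. Comparing dimensions gives $A_s(\lambda)/\mathfrak a=A_s(\lambda)^+$. The opposite module in the block is induced from a twist of $\lambda$ by a linear character \cite[Section 3]{Hi}, so the same argument applies to it.

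(4) A monomial of degree $k>0$ has weight at least $k$, with equality only if it involves no $b_p$. So the initial form of $E_k$ is $E_k(a,0)$, and likewise that of $F_k$ is $F_k(0,b)$. These $2n$ forms have the finite dimensional quotient $A_s(\lambda)^-\otimes A_s(\lambda)^+$. They are therefore a regular sequence, and so generate the ideal of all initial forms.
\end{proof}

\section{The blocks need not be tensor products}\label{sec:nonsplit}

A \emph{positive grading} of an algebra is a grading by $\Z_{\geq0}$ whose degree zero part is $\C$. The weight is a positive grading of $A_s(\lambda)^-\otimes A_s(\lambda)^+$. We will find blocks that have none. As in \cite{Hi}, we pass to the quotient by the elements whose degree is not divisible by a fixed integer. This reduces the question to a calculation in eight variables, which we carry out first.

For $f=(f_1,\dots,f_8)$, $y=(y_1,\dots,y_8)$ and $1\leq k\leq8$, put
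\[
G_k(f;y)=\sum_{\substack{R\subset\{1,\dots,8\}\\|R|=k}}\ \prod_{i\in R}f_i\prod_{\{i,j\}\subset R}\frac{(y_i-y_j)^2}{(y_i-y_j)^2-1}.
\]
Write $G_k$ and $\theta_{ik}$ for the values of $G_k(f;y)$ and $f_i\,\partial G_k/\partial y_i$ at $y=(\tau,2\tau,\dots,8\tau)$. Let $\Lambda=\C[f]/(G_1,\dots,G_8)$, with $\deg f_i=1$. Consider the Jacobian map
\[
J_d:\Lambda_{d+1}^{\oplus8}\to\bigoplus_{k=1}^8\Lambda_{k+d},\qquad(q_j)_j\mapsto\Big(\sum_jq_j\frac{\partial G_k}{\partial f_j}\Big)_k .
\]
Its kernel is the space of derivations of $\Lambda$ of degree $d$. Each $\theta_i=(\theta_{ik})_k$ lies in the target of $J_1$.

\begin{lem}\label{obstruction}
For all sufficiently large $\tau$:
\begin{enumerate}
\item every derivation of $\Lambda$ of degree $0$ is a multiple of the Euler derivation $\eu$;
\item the $\theta_i$ span a subspace of dimension at least $2$ in the cokernel of $J_1$.
\end{enumerate}
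\end{lem}
\begin{proof}
The coefficients of $G_k$ and $\tau^3\theta_{ik}$ are rational in $\tau$ and regular at $\tau=\infty$. There $G_k$ becomes the elementary symmetric polynomial $e_k$. Since the $e_k$ are a regular sequence, the graded pieces of $\Lambda$ form vector bundles near $\tau=\infty$. The fibre at $\infty$ is the coinvariant algebra $\Lambda^\infty$ of $S_8$. We compute in this fibre and then use semicontinuity.

\emph{Step 1: at $\tau=\infty$, we have $\dim\ker J_0=1$ and $\dim\ker J_1\leq8$.}
Let $\partial$ be a derivation of $\Lambda^\infty$. From $f_i^8=0$ we get $f_i^7\,\partial f_i=0$. As $\Lambda^\infty$ is free over $\C[f_i]/(f_i^8)$, it follows that $f_i$ divides $\partial f_i$. In degree $0$ we then have $\partial f_i=c_if_i$, and $\sum_ic_if_i=0$ forces the $c_i$ to be equal.

In degree $1$, write $\partial f_i=f_i\sum_jl_{ij}f_j$. Applying $\partial$ to $\sum_if_i$ shows that, as polynomials,
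\[
\sum_{i,j}l_{ij}f_if_j=\Big(\sum_if_i\Big)\Big(\sum_ic_if_i\Big)+c\sum_if_i^2
\]
for some scalars $c_i,c$. That is, $l_{ij}+l_{ji}=c_i+c_j+2c\delta_{ij}$.

Applying $\partial$ to $\sum_if_i^2$ shows that $\sum l_{ij}f_i^2f_j$ lies in $(e_1,\dots,e_8)$. Set all variables but $f_i,f_j,f_k$ to zero and antisymmetrise in these three. This kills the cubic part of the ideal, so
\[
(l_{ij}-l_{ji})+(l_{jk}-l_{kj})+(l_{ki}-l_{ik})=0.
\]
Hence $l_{ij}-l_{ji}=d_i-d_j$ for some scalars $d_i$. It follows that $\partial f_i=lf_i+cf_i^2$, where $l=\frac12\sum_j(c_j-d_j)f_j$ does not depend on $i$. As $\dim\Lambda^\infty_1=7$, the bound follows.

\emph{Step 2: at $\tau=\infty$, the elements $\tau^3\theta_1,\tau^3\theta_2,\tau^3\theta_3$ are independent modulo the image of $J_1$.}
We look only at the component $k=5$. Since $\prod_i(1+tf_i)=1$ in $\Lambda^\infty$, we have $\partial e_5/\partial f_j=f_j^4$ there. For the same reason, $e_3$ of the six variables other than $f_i,f_j$ equals $-h_3(f_i,f_j)$, where $h_3$ is the complete symmetric polynomial. The derivative of $x^2/(x^2-1)$ is $-2x/(x^2-1)^2$, so
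\[
\tau^3\theta_{i5}\big|_{\tau=\infty}=2\sum_{j\neq i}(i-j)^{-3}f_i^2f_j\,h_3(f_i,f_j).
\]

Map $\Lambda^\infty$ onto $\Lambda'\otimes\Lambda''$, the tensor product of the coinvariant algebras in $f_1,\dots,f_4$ and in $f_5,\dots,f_8$. There every $f_j^4$ vanishes, so the fifth component of the image of $J_1$ is killed. Also $h_3(f_i,f_j)=0$ for distinct $i,j\leq4$. For $i\leq3$ the element above therefore maps to
\[
2f_i^3\otimes\sum_{j=5}^8(i-j)^{-3}f_j^3 .
\]
In the coinvariant algebra of $S_4$ the four cubes are non-zero and sum to zero. They span the standard representation, so they satisfy no other linear relation. Thus $f_1^3,f_2^3,f_3^3$ are independent, and the three right hand factors are non-zero. This proves Step 2.

\emph{Step 3.} Part (1) follows from Step 1 by semicontinuity. Let $D$ be the dimension of the source of $J_1$. By Steps 1 and 2 and semicontinuity, the image of $J_1$ and the $\theta_i$ together span a space of dimension at least $D-8+3$ for large $\tau$. On the other hand, the derivations $l\cdot\eu$ with $l\in\Lambda_1$ form a space of dimension $7$, because the socle of the complete intersection $\Lambda$ lies in degree $28$. So $J_1$ has rank at most $D-7$, and (2) follows.
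\end{proof}

\begin{lem}\label{partitions}
Fix $m\geq1$. Every sufficiently large $n$ has a partition $\mu$ in which exactly eight cells $p_1,\dots,p_8$ have hook length divisible by $26$, and in which these cells form a rook placement with $h_{p_i}=26$ and $\xi_{p_i}-\xi_{p_j}=(52m+1)(i-j)$.
\end{lem}
\begin{proof}
Encode a partition by beads at the positions $\mu_i-i$, for $i\geq1$. Cells correspond to pairs consisting of a bead and a smaller empty position. The bead determines the row, the empty position determines the column, and their difference is the hook length.

Given integers $c_0,\dots,c_{25}$ with sum zero, beads at the positions $r+26k$ with $k<c_r$ define a $26$-core of size $13\sum_rc_r^2+\sum_rrc_r$. Take $c_r=m(2r-7)$ for $0\leq r\leq7$, and move the largest bead in each of these eight residue classes up by $26$. The resulting partition has the required hooks.

Split the other eighteen residues into nine consecutive pairs. Give them the values $(c_r,c_{r+1})=(-x,x)$, with $x=x_0,\pm x_1,\dots,\pm x_4$ in turn. The size of $\mu$ is then a constant depending on $m$, plus
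\[
26x_0^2+x_0+52(x_1^2+x_2^2+x_3^2+x_4^2).
\]
Since $26x_0^2+x_0\equiv27x_0\pmod{52}$, the first two terms reach every residue modulo $52$. By the four squares theorem, every large size occurs.
\end{proof}

\begin{thm}\label{nonsplit}
There is an $n_0$ with the following property. For each $n\geq n_0$ there is a partition $\mu$ of $n$ such that $A_s(\mu,\emptyset,\dots,\emptyset)$ has no positive grading, for any $\ell\geq1$ and any $s$ satisfying \eqref{smooth}. Consequently
\[
Z(\rH_s)\not\cong\bigoplus_\lambda A_s(\lambda)^-\otimes A_s(\lambda)^+
\]
as ungraded algebras.
\end{thm}
\begin{proof}
Choose $m$ so that Lemma~\ref{obstruction} holds for $\tau=2m+\frac1{26}$, and take $\mu$ from Lemma~\ref{partitions}. Put $A=A_s(\mu,\emptyset,\dots,\emptyset)$. Let $B$ be the quotient of $A$ by the homogeneous elements of degree not divisible by $26$, and by the square of the ideal generated by the elements of negative degree. Only the variables $f_i=f_{p_i}$ and $b_i=b_{p_i}$ survive. We divide degrees by $26$, so that these have degrees $1$ and $-1$.

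We first write down the relations of $B$. The ideal $I$ vanishes once the other variables are set to zero. We have $\tilde\xi_{p_i}/26=i\tau-f_ib_i$, up to a constant independent of $i$. So Proposition~\ref{rook} turns $E_{26k}$ into $G_k(f;y)$ at $y_i=i\tau-f_ib_i$, for $k\leq8$, and turns the other $E_k$ into zero. Modulo $(b)^2$ this is $G_k-\sum_ib_i\theta_{ik}$. For degree reasons, $F_{26}$ becomes a linear form in the $b_i$ and the other $F_k$ vanish.

Let $U$ be the span of the $b_i$ modulo this linear form, so that $\dim U\geq7$. With $U^2=0$, we have
\[
B=\big((\C\oplus U)\otimes\C[f]\big)\Big/\Big(G_k-\sum_ib_i\theta_{ik}:1\leq k\leq8\Big).
\]
The relations lift a regular sequence, so $B$ is flat over $\C\oplus U$. Hence the kernel $\mathfrak n$ of $B\to\Lambda$ is $U\otimes\Lambda$.

Suppose that $A$ has a positive grading. This grading and the given one are cocharacters of the linear algebraic group $\operatorname{Aut}(A)$. Maximal tori are conjugate, so we may assume that the two commute. The positive grading then descends to $B$ and to $\Lambda$, since the ideals involved are defined in terms of the given grading. Let $\partial$ be its Euler derivation. By Lemma~\ref{obstruction}(1), $\partial=\rho\,\eu$ on $\Lambda$ for some $\rho>0$.

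The derivation $\partial'=\partial-\rho\,\eu$ of $B$ takes values in $\mathfrak n$. Since $\mathfrak n^2=0$, it is $B$-linear on $\mathfrak n$. It has positive eigenvalues on $B_{-1}$, which generates $\mathfrak n$, so it is bijective on $\mathfrak n$. Therefore $\ker\partial'$ is a graded subalgebra that maps isomorphically onto $\Lambda$.

The lift of $f_j$ to this subalgebra has the form $f_j+\sum_ib_iq_{ij}$, with $q_{ij}\in\Lambda_2$. These lifts satisfy the relations $G_k$. Writing $q_i=(q_{ij})_j$ and expanding, we obtain
\[
\sum_ib_i\otimes\big(\theta_i+J_1(q_i)\big)=0\qquad\text{in }U\otimes\bigoplus_k\Lambda_{k+1}.
\]
As $\dim U\geq7$, the eight elements $\theta_i$ satisfy seven independent linear relations in the cokernel of $J_1$. This contradicts Lemma~\ref{obstruction}(2).

Finally, $A$ is a local factor of $Z(\rH_s)$, whereas every local factor of $\bigoplus_\lambda A_s(\lambda)^-\otimes A_s(\lambda)^+$ has a positive grading.
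\end{proof}

We have not determined the smallest $n$ for which the factorisation fails.

\section{The presentation of the centre}

We can now state the main theorem in full. It is followed by three examples.

\begin{thm}\label{main}
Let $n,\ell\geq1$ and $s\in\C^\ell$. For every separated $\lambda$, the centre of the block of $\rH_s(S_n\wr\Z/\ell\Z)$ containing $\Delta(\lambda)$ is the graded algebra
\[
A_s(\lambda)=\C[[a_p,b_p:p\in D_\lambda]]/(E_1,\dots,E_n,F_1,\dots,F_n),
\]
with relations given by Definition~\ref{matrices} and \eqref{EF}. If $\CM_s$ is smooth, then
\[
Z\big(\rH_s(S_n\wr\Z/\ell\Z)\big)\cong\bigoplus_\lambda A_s(\lambda),
\]
where $\lambda$ runs over all $\ell$-multipartitions of $n$.

Every monomial of weight greater than $n(n+1)-2\sum_ph_p$ vanishes in $A_s(\lambda)$. Adding these monomials as relations and truncating the $E_k$ and $F_k$ gives a presentation by polynomials.
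\end{thm}
\begin{proof}
The first claim is Theorem~\ref{chart}. If $\CM_s$ is smooth then \eqref{smooth} holds. By Lemma~\ref{sep}, every $\lambda$ is then separated and the points $\mathbf x_\lambda$ are distinct. This gives the direct sum. The complete intersection $A_s(\lambda)^+$ has top degree $\binom{n+1}2-\sum_ph_p$, so the last claim follows from parts (3) and (4) of Theorem~\ref{verma}.
\end{proof}

\begin{example}
Take $\ell=1$, $s=0$ and $\lambda=(2,1)$, and order the cells by decreasing content. Put $\epsilon_{ij}=a_{ij}b_{ij}$. Then $v=(1,-b_{12},a_{21})^T$, $w=(a_{12},b_{21},1)$ and
\[
C=\begin{pmatrix}
a_{12}&\dfrac{b_{21}}{2+\epsilon_{12}}&\dfrac1{3+\epsilon_{12}-\epsilon_{21}}\\[3mm]
1&-b_{12}b_{21}&\dfrac{-b_{12}}{2-\epsilon_{21}}\\[3mm]
\dfrac{-a_{12}a_{21}}{1+\epsilon_{12}-\epsilon_{21}}&1&a_{21}
\end{pmatrix}.
\]
Also $\ba=\operatorname{diag}(1,a_{11},1)$ and $\bb=\operatorname{diag}(1+\epsilon_{11}+\epsilon_{12},\,b_{11},\,-1+\epsilon_{11}+\epsilon_{21})$. Up to scalars, the initial forms of the six relations are
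\[
a_{12}+a_{21},\quad a_{12}a_{21},\quad a_{11},\quad b_{12}+b_{21},\quad b_{12}b_{21},\quad b_{11}.
\]
The block lives in degrees $0,\pm1$, so it is $\C[a,b]/(a^2,b^2)$.

More generally, suppose that $A_s(\lambda)^+\cong\C[a]/(a^d)$. By Theorem~\ref{verma}, the block is generated by homogeneous elements $a,b$ and has dimension $d^2$, and $a^d=b^d=0$ for degree reasons. So the factorisation holds in this case, which includes the examples in \cite[Section 9]{Hi}.
\end{example}

\begin{example}
Take $\ell=n$ and $\lambda=((1),\dots,(1))$, and put $t_p=s_p+a_pb_p$. Then
\[
C_{pq}=\frac1{t_p-t_q+1},\qquad\ba=\operatorname{diag}(a_p),\qquad\bb=\operatorname{diag}\Big(b_p\prod_{r\neq p}(t_p-s_r)\Big).
\]
So $\ba C$ is the rational Ruijsenaars Lax matrix. The positive and negative generators are coupled through the positions $t_p$.
\end{example}

\begin{example}
The centre varies with the smooth parameter. Take $\ell=2$, $n=4$, $x=s_2-s_1$ and $\lambda=((2,1),(1))$. Let $f_1,f_2$ belong to the cells $(1,2),(2,1)$ of $\lambda^1$, and $f_3$ to the cell of $\lambda^2$. Eliminating the generator of degree $3$ from \eqref{rk} gives
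\[
A_s(\lambda)^+\cong\frac{\C[f_1,f_2,f_3]}{(f_1+f_2+f_3,\ q,\ f_1f_2f_3^2)},\qquad
q=\frac43f_1f_2+\frac{(x-1)^2}{x(x-2)}f_1f_3+\frac{(x+1)^2}{x(x+2)}f_2f_3 .
\]
On the plane $f_3=-f_1-f_2$, the form $q$ has discriminant
\[
-\frac{16(x^2-1)^2(2x^2-9)}{9x^2(x^2-4)^2}.
\]

Let $\mathfrak m$ be the maximal ideal of $A_s(\lambda)$. The kernel of $\operatorname{Sym}^2(\mathfrak m/\mathfrak m^2)\to\mathfrak m^2/\mathfrak m^3$ is spanned by $q$ and an equivalent form in the generators of degree $-1$. At a smooth parameter, it therefore contains a non-zero square exactly when $x^2=9/2$. The only other local factor of dimension $64$ belongs to $((1),(2,1))$, for which $x$ is replaced by $-x$. So the centre of $\rH_s(S_4\wr\Z/2\Z)$ at $x^2=9/2$ is not isomorphic to the centre at any other smooth parameter. In particular it differs from the centre at the parameter $x=\pm\frac12$ of \cite{Hi}.
\end{example}

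\end{document}
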